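\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Arr}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\Cc}{\mathcal C}
\newcommand{\dv}{\mathsf d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mt}{\widetilde M}
\DeclareMathOperator{\Span}{Span}

\begin{document}

\title{A formula for boundary correlations of the planar Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

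\begin{abstract}
Galashin expressed the boundary spin correlations of the critical $Z$-invariant Ising model through the linear span of an explicit curve, and Pham-Mariotti extended this to Baxter's elliptic couplings. We prove such a formula for star-triangle invariant couplings of arbitrary genus, and we show that it covers every planar ferromagnetic Ising model. For $n$ boundary spins, a single Riemann surface of genus $n(n-1)$ accounts for any given compact set of couplings, and this genus cannot be lowered. For a regular polygon we obtain an explicit sum at every temperature and compute its massive scaling limit.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathbb T$ be a tiling of a polygon $R$ by rhombi with unit sides, and color its vertices black and white so that neighbors have different colors. The diagonals joining black vertices form a planar graph. Couplings $J_e>0$ on its edges define the ferromagnetic Ising model, in which a spin configuration $\sigma$ has probability proportional to $\exp(\sum_{e=\{u,v\}}J_e\sigma_u\sigma_v)$. Let $b_1,\dots,b_n$ be the black boundary vertices in counterclockwise order, where $n\ge2$. The \emph{boundary correlation matrix} $M=(m_{j,k})$ has entries $m_{j,k}=\langle\sigma_j\sigma_k\rangle:=\mathbb E[\sigma_{b_j}\sigma_{b_k}]$.

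For Baxter's $Z$-invariant couplings~\cite{Bax,BdTR}, the matrix $M$ depends on $R$ but not on $\mathbb T$. Galashin~\cite{Gal} found a formula for it at the critical point, and Pham-Mariotti~\cite{PM} extended the formula to all values of the elliptic modulus. These models are still very special. They have at most $n$ parameters, whereas the boundary correlation matrices of planar Ising models form a set of dimension $\binom n2$; see~\cite{GP}. In this paper we remove the restriction on the couplings altogether.

\subsection{Regular polygons}
We begin with the most explicit consequence. Baxter's couplings with nome $q\in(-1,1)$ are given by $\sinh 2J_e=\operatorname{sc}(2K\theta_e/\pi)$. Here $2\theta_e$ is the angle at a black vertex of the rhombus containing $e$, and $K$ is the quarter period. The model is critical for $q=0$, and $q>0$ corresponds to low temperature. Put $\eta_j:=-ie^{ij\pi/n}$ and define $d_r\in\C$ by
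\begin{equation}\label{eq:d}
\sum_{r\in\Z}d_r\zeta^r=\sum_{l\in\Z}q^{l^2}(i\zeta)^l\cdot\prod_{j=1}^{n-1}\prod_{l\ge0}\bigl(1+q^{2l}\eta_j\zeta\bigr)\bigl(1+q^{2l+2}\bar\eta_j\zeta^{-1}\bigr).
\end{equation}

\begin{theorem}\label{thm:reg}
For the regular $2n$-gon, every $q\in(-1,1)$, and $1\le j<j+k\le n$,
\begin{equation}\label{eq:reg}
\langle\sigma_j\sigma_{j+k}\rangle=\frac1n\sum_{r=0}^{n-1}\tan\Bigl(\frac\pi4-\frac{(2r+1)\pi}{4n}-\arg d_r\Bigr)\sin\frac{(2r+1)k\pi}{n}.
\end{equation}
\end{theorem}

For $q=0$ the numbers $d_0,\dots,d_{n-1}$ are positive, and~\eqref{eq:reg} is another form of~\cite[Theorem~1.1]{Gal}. The scaling limit with $q$ of order $1/n$ is computed in Corollary~\ref{cor:limit}.

\subsection{Arbitrary regions}
Write $t^*:=t+\pi/2$. List the sides of $R$ counterclockwise as unit vectors $v_k=e^{2i\theta_k}$, $k\in\Z$, with $v_{k+2n}=v_k$. Let $f_k$ be the vertex between $v_k$ and $v_{k+1}$, and label so that $b_j=f_{2j-1}$. The strip of rhombi starting at side $k$ ends at a side $\tau(k)$, where $k<\tau(k)<k+2n$. As in~\cite{Gal}, the angles are chosen so that
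\begin{equation}\label{eq:shape}
\theta_{\tau(k)}=\theta_k^*,\qquad\text{and}\qquad \theta_j<\theta_k<\theta_j^*\quad\text{whenever } j<k<\tau(j)<\tau(k).
\end{equation}
The region is \emph{generic} if $v_1,\dots,v_{2n}$ are distinct. It is \emph{alternating} if $v_{k_1}=-v_{k_2}=v_{k_3}=-v_{k_4}$ for some $k_1<k_2<k_3<k_4<k_1+2n$. Generic regions are not alternating.

The role of the temperature will be played by the following data.

\begin{definition}
A \emph{perforated disk} $D$ of genus $g\ge0$ is the closed unit disk with $g$ round holes, invariant under the half-turn $\zeta\mapsto-\zeta$. The closures of the holes are disjoint from each other and from the unit circle. Let $P$ be the $g\times g$ matrix of the permutation of the holes induced by the half-turn. A \emph{phase} is a point $z\in\R^g/\Z^g$ with $Pz=-z$.
\end{definition}

The double of $D$ is a Riemann surface of genus $g$. It has a theta function $\Theta:\R^g/\Z^g\to\R_{>0}$, an Abel map $a:\R\to\R^g$, and a prime form $E:\R^2\to\R$, where $t\in\R$ stands for the point $e^{2it}\in\partial D$; see Section~\ref{sec:theta}. Given a phase $z$, we attach a phase $z_f$ to each vertex $f$ of $\mathbb T$ by
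\begin{equation}\label{eq:phase}
z_{f_0}=z,\qquad z_{f'}=z_f+a(t^*)-a(t)\quad\text{for each side from $f$ to } f'=f+e^{2it}.
\end{equation}
We abbreviate $z_k:=z_{f_k}$. Consider a rhombus with black vertices $b,b'$ and white vertices $w,w'$, whose sides issuing from $b$ are $e^{2i\alpha}$ and $e^{2i\beta}$ with $\alpha<\beta<\alpha^*$. Its coupling $J_e>0$ is defined by
\begin{equation}\label{eq:J}
\sinh 2J_e=\frac{E(\alpha,\beta)}{E(\beta,\alpha^*)}\sqrt{\frac{\Theta(z_b)\,\Theta(z_{b'})}{\Theta(z_w)\,\Theta(z_{w'})}}.
\end{equation}

\begin{example}\label{ex:low}
For $g=0$ we have $\Theta=1$ and $E(s,t)=\sin(t-s)$, so~\eqref{eq:J} is the critical model. For $g=1$ the hole is centered at $0$; let its radius be $|q|$. Then $a(t)=t/\pi$, and the phases $0$ and $\frac12$ alternate between the two colors. Choose the sign of $q$ so that $\Theta(z_b+t/\pi)=\sum_l q^{l^2}e^{2ilt}$ for black $b$. The function $E(s,t)$ is proportional to Jacobi's $\vartheta_1(t-s)$, and~\eqref{eq:J} is Baxter's coupling with nome $q$.
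\end{example}

\begin{definition}
Let $L_k:=\{\tau(j)\mid j<k<\tau(j)\}$, a set of $n-1$ integers. The curve $\gamma=(\gamma_1,\dots,\gamma_{2n}):\R\to\R^{2n}$ associated with $(R,D,z)$ is given by
\begin{equation}\label{eq:curve}
\gamma_k(t):=\sqrt{\frac{E(\theta_k,\theta_k^*)}{\Theta(z_{k-1})\Theta(z_k)}}\;\Theta\bigl(z_{k-1}+a(t)-a(\theta_k)\bigr)\prod_{j\in L_k}E(\theta_j,t).
\end{equation}
Let $\nu_j:=\#\{l\in L_j\mid v_l=v_j\}$. The $n\times2n$ matrix $A$ has one row for each $j$ with $1\le j<\tau(j)\le2n$. Its entry $A_{j,k}$ is the derivative $\gamma_k^{(\nu_j)}(\theta_j)$ if $j\le k\le\tau(j)$, and is $0$ otherwise.
\end{definition}

Following~\cite{GP}, let $\Mt$ be the $n\times2n$ matrix with $\widetilde m_{j,2j-1}=\widetilde m_{j,2j}=1$ and
\[
\widetilde m_{j,2k-1}=-\widetilde m_{j,2k}=\begin{cases}(-1)^{j+k+1}m_{j,k},&j<k,\\(-1)^{j+k}m_{j,k},&j>k,\end{cases}
\]
and let $\phi(M)$ be its row span. Let $K_n$ be the $2n\times n$ matrix whose only nonzero entries are $\frac12$ in positions $(2j-1,j)$ and $(2j,j)$. Then $\Mt K_n$ is the identity matrix.

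\begin{theorem}\label{thm:main}
For every region $R$, perforated disk $D$, and phase $z$, the rows of $A$ form a basis of $\phi(M)$, and $\gamma(t)\in\phi(M)$ for all $t\in\R$. If $R$ is not alternating, then
\[
\phi(M)=\Span(\gamma).
\]
\end{theorem}

\begin{corollary}\label{cor:main}
The matrix $AK_n$ is invertible and $\Mt=(AK_n)^{-1}A$. In particular, $M$ does not depend on the tiling.
\end{corollary}

The case $g=0$ is~\cite[Theorems~1.6 and~6.1]{Gal}. The case $g=1$ is, in a different normalization, the main result of~\cite{PM}.

\subsection{Arbitrary couplings}
Our second main result is that~\eqref{eq:J} places no restriction on the model. We state it for pseudoline arrangements, which are the duals of rhombus tilings. As in~\cite{Gal}, the corresponding regions may overlap themselves; see Section~\ref{sec:arr}.

\begin{theorem}\label{thm:all}
Let $\Arr$ be an arrangement of $n$ pseudolines, and let $\mathcal J$ be a compact set of positive couplings on its graph. There exist a generic region $R$ with arrangement $\Arr$ and a perforated disk $D$ of genus $n(n-1)$ such that every element of $\mathcal J$ is given by~\eqref{eq:J} for some phase $z$.

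If every two pseudolines cross and $\mathcal J$ has nonempty interior, then no pair $(R,D)$ of smaller genus has this property.
\end{theorem}

\begin{corollary}\label{cor:all}
Let $M$ be the boundary correlation matrix of a ferromagnetic Ising model on any planar graph in a disk with $n$ boundary vertices. Then $\phi(M)=\Span(\gamma)$, where $\gamma$ is the curve~\eqref{eq:curve} for some generic region, some perforated disk of genus $n(n-1)$, and some phase.
\end{corollary}

\begin{remark}
Theta-function weights for the dimer model are due to Fock~\cite{Fock}; for their positivity see~\cite{BCdT,BBS}. The square of~\eqref{eq:J} has the form of one of Fock's face weights. George~\cite{Geo} described periodic Ising models by symmetric Harnack curves together with a point of the Prym variety. The symmetry of $D$ and the condition $Pz=-z$ are modeled on his result; see also~\cite{dTR} for genus one. To our knowledge, boundary correlations had not been computed in genus above one.
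\end{remark}

\begin{remark}
The closest precedent for Theorem~\ref{thm:all} is due to Boutillier and de Tili\`ere~\cite[Proposition~11]{BdT}. They show that all positive dimer weights on the Aztec diamond are of Fock's type, by passing to the spectral curve of a periodic extension. That curve depends on the weights. Our argument uses no periodic extension, and this is what gives a single curve of optimal genus. It goes through solitons; for the degeneration of real curves to solitons in related settings, see~\cite{AG,Ich}.
\end{remark}

\section{Background}

\subsection{Regions and pseudoline arrangements}\label{sec:arr}
We use the framework of~\cite[Section~2]{Gal}. From now on, a \emph{region} is a pair $(\tau,\theta)$, where $\tau:\Z\to\Z$ satisfies $k<\tau(k)$ and $\tau(\tau(k))=k+2n$, and $\theta$ satisfies~\eqref{eq:shape}. For fixed $\tau$, the possible $\theta$ form an open convex subset of an $n$-dimensional affine space, and the generic ones are dense in it.

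An \emph{arrangement} with matching $\tau$ consists of $n$ simple curves in a disk, called pseudolines. They join $2n$ boundary points, labeled counterclockwise modulo $2n$, according to $\tau$. Two pseudolines cross at most once, and there are no triple points. Faces play the role of vertices of a tiling, and crossings play the role of rhombi. The face $f_k$ touches the boundary between $k$ and $k+1$, and is black for odd $k$. The Ising model lives on the black faces, with one edge for each crossing. Some of the $b_j$ may coincide.

Rule~\eqref{eq:phase} now says that crossing a pseudoline in the same direction as from $f_{j-1}$ to $f_j$ adds $a(\theta_j^*)-a(\theta_j)$ to the phase. In~\eqref{eq:J} we take $(\alpha,\beta)=(\theta_j,\theta_k)$, where the four ends $j<k<\tau(j)<\tau(k)$ are labeled so that the face at the crossing that opens towards the arc from $j$ to $k$ is white.

A crossing is a \emph{corner at $k$} if it is the apex of a triangular face $f_k$ whose base is the boundary arc from $k$ to $k+1$. Let $\pi_k$ be the involution of $\Z$ exchanging $k+2nl$ and $k+1+2nl$ for all $l$. Removing the corner gives an arrangement for the region $R'=(\pi_k\tau\pi_k,\theta\circ\pi_k)$. The other faces and crossings keep their phases and couplings.

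An arrangement, or its region, is \emph{complete} if $\tau(k)=k+n$ for all $k$, that is, if every two pseudolines cross. The \emph{nested} arrangement joins $r$ to $2n+1-r$ for $1\le r\le n$.

\begin{lemma}\label{lem:arr}
\textup{(i)} Every arrangement is obtained from a complete one by removing corners.

\textup{(ii)} Every complete arrangement is reduced to the nested one by removing corners at indices $1\le k<n$. These indices form a reduced word for the longest permutation in $S_n$.
\end{lemma}

\begin{proof}
If $\tau$ is increasing, then $\tau(k)=k+n$. Otherwise $\tau(k)>\tau(k+1)$ for some $k$. The pseudolines at $k$ and $k+1$ are then distinct and do not cross, so we can add a corner at $k$. Iterating proves (i). Part (ii) is the standard presentation of a complete arrangement as a wiring diagram~\cite[Chapter~6]{OM}.
\end{proof}

\subsection{The doubling map}
Extend each row vector $x\in\R^{2n}$ by $x_{k+2n}=(-1)^{n-1}x_k$. Let $B_k(s)$ be the operator that multiplies $(x_k,x_{k+1})$ on the right by
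$\left(\begin{smallmatrix}\cosh s&\sinh s\\ \sinh s&\cosh s\end{smallmatrix}\right)$
and fixes the other coordinates. The \emph{parameter} $s>0$ of a corner $e$ at $k$ is defined by $\sinh s=\sinh2J_e$ for even $k$, and by $\sinh s=1/\sinh2J_e$ for odd $k$. We need the following results of Galashin and Pylyavskyy~\cite[Theorems~2.3, 3.4, 3.22, and Sections~5--6]{GP}. They hold for arbitrary positive couplings.

\begin{theorem}[\cite{GP}]\label{thm:GP}
\textup{(i)} For each arrangement, the map $J\mapsto\phi(M)$ is a homeomorphism onto a set $\X_\tau$ that depends only on the matching. For every ferromagnetic Ising model on a planar graph in a disk, $\phi(M)$ lies in some $\X_\tau$.

\textup{(ii)} If removing a corner at $k$ with parameter $s$ turns $M$ into $M'$, then $\phi(M)=\phi(M')B_k(s)$.

\textup{(iii)} If the graph is connected, the shift $x\mapsto(x_2,\dots,x_{2n+1})$ takes $\phi(M)$ to $\phi(M^*)$, where $M^*$ is the boundary correlation matrix of the Kramers--Wannier dual model.
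\end{theorem}

For the nested arrangement, $b_j=b_{n+1-j}$ and distinct spins are independent. Hence
\begin{equation}\label{eq:nested}
\phi(M)=\{x\mid x_r=\bar x_r\text{ for }1\le r\le n\},\qquad\text{where } \bar x_r:=(-1)^{n-r}x_{2n+1-r}.
\end{equation}

We write $\X$ for the set $\X_\tau$ of complete arrangements. For each $k$ there is a complete arrangement with a corner at $k$. By Theorem~\ref{thm:GP}, in the coordinates given by this arrangement, $B_k(s)$ adds $s$ to the parameter of the corner and preserves the other couplings. In particular, $\X B_k(s)\subset\X$ for $s>0$.

\subsection{Theta functions}\label{sec:theta}
Let $\Sigma$ be the Schottky double of $D$. As A-cycles we take the boundaries of the holes, oriented counterclockwise. As B-cycles we take the dual basis of classes that are reversed by the reflection of $\Sigma$. The normalized holomorphic differentials $\omega=(\omega_1,\dots,\omega_g)$ are real on $\partial D$, and the period matrix $\Omega$ is purely imaginary. Set
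\[
\Theta(z):=\sum_{l\in\Z^g}\exp(\pi i\,l^T\Omega l+2\pi i\,l^Tz).
\]
Let $a(t)$ be the integral of $\omega$ along the unit circle from $1$ to $e^{2it}$. Let $E(s,t)$ be the prime form at $(e^{2is},e^{2it})$, written in the coordinates $s,t$. The first three properties below are classical; see~\cite{Fay}, \cite[Chapter~IIIb]{Mum}, and~\cite[Section~2]{BCdT}.
\begin{enumerate}
\item[(T1)] $\Theta$ is even, $\Z^g$-periodic, and positive on $\R^g$. Also $a(t+\pi)-a(t)\in\Z^g$.
\item[(T2)] $E$ is real analytic with simple zeros, $E(t,s)=-E(s,t)=E(s,t+\pi)$, and $E(s,t)>0$ for $s<t<s+\pi$.
\item[(T3)] (Fay's identity.) For any $u$, the function $\Delta(s,t):=E(s,t)\,\Theta(u+a(s)+a(t))$ satisfies
\[
\Delta(t_1,t_3)\Delta(t_2,t_4)=\Delta(t_1,t_2)\Delta(t_3,t_4)+\Delta(t_1,t_4)\Delta(t_2,t_3).
\]
\item[(T4)] $\Theta(Pz)=\Theta(z)$, \ $a(t^*)-a(s^*)=P(a(t)-a(s))$, \ and \ $E(s^*,t^*)=E(s,t)$.
\end{enumerate}
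Property (T4) holds because the half-turn permutes the A-cycles and the B-cycles in the same way. For its last assertion, recall that $E$ is determined by antisymmetry, by $E(s,t)\sim t-s$ near the diagonal, and by the normalized bidifferential $d_sd_t\log E$.

By (T1) and (T4), the increment $\delta(t):=a(t^*)-a(t)$ satisfies $\delta(t^*)=P\delta(t)=-\delta(t)$ modulo $\Z^g$. So the $z_f$ are well defined, each of them is a phase, and any one of them may be prescribed in place of $z_{f_0}$. By (T2), formula~\eqref{eq:curve} satisfies $\gamma_{k+2n}=(-1)^{n-1}\gamma_k$.

\section{Proof of the formula}

The first lemma extends~\cite[Lemma~4.1]{Gal}, with Fay's identity in place of the trigonometric addition formulas.

\begin{lemma}\label{lem:step}
Suppose that $R'$ is obtained from $R$ by removing a corner at $k$ with parameter $s$. Then their curves satisfy $\gamma(t)=\gamma'(t)B_k(s)$.
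\end{lemma}

\begin{proof}
For $l\not\equiv k,k+1$ we have $L'_l=\pi_k(L_l)$, and therefore $\gamma_l=\gamma_l'$.

Put $\alpha:=\theta_k$, $\beta:=\theta_{k+1}$, $S:=E(\alpha,\beta)$, $C:=E(\beta,\alpha^*)$, and $h_t:=E(t,t^*)$. Let $f_k'$ be the face opposite to $f_k$ at the corner. Let $\Theta_0,\Theta_1,\Theta_2,\Theta_3$ be the values of $\Theta(z_f)$ at $f_{k-1},f_k,f_k',f_{k+1}$. For either parity of $k$, formula~\eqref{eq:J} gives
\begin{equation}\label{eq:s}
\sinh s=\frac SC\sqrt{\frac{\Theta_0\Theta_3}{\Theta_1\Theta_2}}.
\end{equation}
Define $\Delta$ as in (T3), with $u:=z_{k-1}-a(\alpha)-a(\beta)$. Then
\[
\Delta(\alpha,\beta)=S\Theta_0,\quad \Delta(\beta,\alpha^*)=C\Theta_1,\quad \Delta(\alpha,\beta^*)=C\Theta_2,\quad \Delta(\alpha^*,\beta^*)=S\Theta_3.
\]
Since $z_{k-1}$ is a phase, $-P$ maps $z_{k-1}+a(\alpha^*)-a(\beta)$ to $z_{k-1}+a(\beta^*)-a(\alpha)$ modulo $\Z^g$. So $\Theta$ takes the same value $G>0$ at these two points, and
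\[
\Delta(\alpha,\alpha^*)=h_\alpha G,\qquad \Delta(\beta,\beta^*)=h_\beta G.
\]
Fay's identity for $(\alpha,\beta,\alpha^*,\beta^*)$ reads $h_\alpha h_\beta G^2=S^2\Theta_0\Theta_3+C^2\Theta_1\Theta_2$. Thus
\begin{equation}\label{eq:c}
\cosh s=\frac GC\sqrt{\frac{h_\alpha h_\beta}{\Theta_1\Theta_2}}.
\end{equation}

Let $\Phi(t)$ be the product of $E(\theta_{\tau(j)},t)$ over all $j$ with $j<k$ and $\tau(j)>k+1$. It is the same for $R$ and $R'$. Each of $L_k,L_{k+1},L_k',L_{k+1}'$ contributes one further factor, with angle $\beta,\alpha^*,\alpha,\beta^*$ respectively. Hence
\begin{align*}
\gamma_k&=\sqrt{\frac{h_\alpha}{\Theta_0\Theta_1}}\,\Delta(\beta,t)\Phi,&
\gamma_{k+1}&=\sqrt{\frac{h_\beta}{\Theta_1\Theta_3}}\,\Delta(\alpha^*,t)\Phi,\\
\gamma'_k&=\sqrt{\frac{h_\beta}{\Theta_0\Theta_2}}\,\Delta(\alpha,t)\Phi,&
\gamma'_{k+1}&=\sqrt{\frac{h_\alpha}{\Theta_2\Theta_3}}\,\Delta(\beta^*,t)\Phi.
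\end{align*}
Fay's identity for $(\alpha,\beta,\beta^*,t)$ and for $(\alpha,\alpha^*,\beta^*,t)$ gives
\begin{align*}
C\Theta_2\,\Delta(\beta,t)&=h_\beta G\,\Delta(\alpha,t)+S\Theta_0\,\Delta(\beta^*,t),\\
C\Theta_2\,\Delta(\alpha^*,t)&=S\Theta_3\,\Delta(\alpha,t)+h_\alpha G\,\Delta(\beta^*,t).
\end{align*}
By~\eqref{eq:s} and~\eqref{eq:c}, these are the relations $\gamma_k=\gamma_k'\cosh s+\gamma'_{k+1}\sinh s$ and $\gamma_{k+1}=\gamma_k'\sinh s+\gamma'_{k+1}\cosh s$.
\end{proof}

An arrangement with crossings need not have a corner, as noted in~\cite{PM}. We therefore pass through complete arrangements.

\begin{lemma}\label{lem:in}
For every region and every arrangement for it, $\gamma(t)\in\phi(M)$.
\end{lemma}

\begin{proof}
First take the nested arrangement, and let $k=2n+1-r$ with $1\le r\le n$. Then $z_k=z_{r-1}$, $z_{k-1}=z_r$, and $\theta_k=\theta_r^*$. So the factors in front of the product in~\eqref{eq:curve} are the same for $r$ and $k$. The set $L_k$ is obtained from $L_r$ by adding $2n$ to $n-r$ of its elements. Therefore $\gamma_r=(-1)^{n-r}\gamma_k$, and the claim follows from~\eqref{eq:nested}.

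By Lemma~\ref{lem:step} and Theorem~\ref{thm:GP}(ii), the claim holds for $R$ if and only if it holds for $R'$. By Lemma~\ref{lem:arr}(ii), it thus holds for all complete arrangements.

Now fix any arrangement, and complete it by Lemma~\ref{lem:arr}(i). The claim holds for those $\theta$ that arise from a complete region by removing the added corners. They form a nonempty open set. The claim is equivalent to $\gamma(t)=\gamma(t)K_n\Mt$, and both sides are real analytic on the convex set of all admissible $\theta$. So it holds for all of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We adapt the divided differences of~\cite[Section~6]{Gal}. Write $[l,\tau(l)]$ for the corresponding cyclic interval modulo $2n$. If $k\notin[l,\tau(l)]$, then $L_k$ contains an index congruent to $l$. Thus
\begin{equation}\label{eq:supp}
\gamma_k(\theta_l)=0\qquad\text{for } k\notin[l,\tau(l)].
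\end{equation}

Fix a row $j$ of $A$, and let $\Lambda$ consist of $j$ and the $\nu_j$ indices $l\in L_j$ with $v_l=v_j$. By~\eqref{eq:shape}, the pseudolines of these indices $l$ do not cross that of $j$. So each $l\in\Lambda$ is either \emph{inner}, with $j\le l<\tau(l)\le\tau(j)$, or \emph{outer}, with $\tau(j)<l<\tau(l)<j+2n$.

Perturb $\theta$ to a generic $\theta^\circ$, with curve $\gamma^\circ$ and correlation matrix $M^\circ$. For $l\in\Lambda$, let $t_l$ be the representative of $\theta^\circ_l$ modulo $\pi$ that is close to $\theta_j$. By Lemma~\ref{lem:in},
\[
x:=\sum_{l\text{ inner}}\frac{\gamma^\circ(t_l)}{\prod_{l'\in\Lambda\setminus\{l\}}(t_l-t_{l'})}\in\phi(M^\circ).
\]
By~\eqref{eq:supp}, $x$ vanishes outside $[j,\tau(j)]$. On this interval the vectors $\gamma^\circ(t_l)$ with $l$ outer vanish, so there $x$ equals the same sum taken over all of $\Lambda$. That sum is a divided difference of $\gamma^\circ$, and it tends to $\gamma^{(\nu_j)}(\theta_j)/\nu_j!$ as $\theta^\circ\to\theta$. Since $M^\circ\to M$, row $j$ of $A$ belongs to $\phi(M)$.

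The function $\gamma_j$ vanishes at $\theta_j$ to order exactly $\nu_j$. So the first nonzero entry of row $j$ is in column $j$. The $n$ rows are therefore independent, and they form a basis of $\phi(M)$.

If some $l$ is outer, then the indices $j,\tau(j),l,\tau(l)$ show that $R$ is alternating. Otherwise $x$ is the full divided difference. Row $j$ is then $\gamma^{(\nu_j)}(\theta_j)$, which lies in $\Span(\gamma)$. Hence $\phi(M)=\Span(\gamma)$ for non-alternating $R$.
\end{proof}

Corollary~\ref{cor:main} follows: the rows of $A$ lie in $\phi(M)$, so $A=(AK_n)\Mt$, and $A$ has rank $n$.

\section{Arbitrary couplings}

Set $N:=\binom n2$. The proof of Theorem~\ref{thm:all} has three steps. We describe limits of the couplings~\eqref{eq:J} given by solitons. We then show that one pair of solitons can undo one factor $B_k(s)$. Finally, we show that $N$ such factors carry any point of $\X$ to a critical model.

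\subsection{Solitons}
Fix a complete region $R_0$, so that $\theta_k<\theta_{k+1}$ for all $k$. The points $\theta_1,\dots,\theta_{2n}$ of the circle $\R/\pi\Z$ will be called \emph{marked}. A \emph{chord system of size $m$} consists of pairs $(p_j,q_j)$ of unmarked points, $j\in\{\pm1,\dots,\pm m\}$, such that:
\begin{itemize}
\item the $4m$ points are distinct, and no two chords $p_jq_j$ cross;
\item $p_j$ and $q_j$ lie in the same gap between consecutive marked points;
\item $(p_{-j},q_{-j})=(q_j^*,p_j^*)$.
\end{itemize}
Let $c_j=c_{-j}>0$ be weights. For a divisor $\dv=\sum_t\dv(t)[t]$ of degree zero avoiding these $4m$ points, put
\[
\psi_j(\dv):=\prod_t\left|\frac{\sin(t-p_j)}{\sin(t-q_j)}\right|^{\dv(t)},\qquad
F(\dv):=\sum_{S\subset\{\pm1,\dots,\pm m\}}\ \prod_{j\in S}c_j\psi_j(\dv)\prod_{\{j,l\}\subset S}\chi_{jl},
\]
where $\chi_{jl}=\chi_{lj}:=\psi_j([p_l]-[q_l])$ for $j\neq l$.

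Attach a divisor $\dv_f$ to each face $f$ of a complete arrangement by rule~\eqref{eq:phase}, starting from $\dv_{f_0}=0$ and with increments $[t^*]-[t]$. The half-turn sends $\dv_f$ to $-\dv_f$, so $\psi_j(\dv_f)=\psi_{-j}(\dv_f)$. The \emph{soliton couplings} are defined by
\begin{equation}\label{eq:sol}
\sinh2J_e=\tan(\beta-\alpha)\sqrt{\frac{F(\dv_b)F(\dv_{b'})}{F(\dv_w)F(\dv_{w'})}}.
\end{equation}
For $m=0$ they are the critical couplings of $R_0$.

\begin{lemma}\label{lem:smooth}
Fix a chord system of size $m$. For small $\lambda>0$ there exist a perforated disk $D_\lambda$ of genus $2m$, a complete region $R_\lambda$, and phases $z_\lambda(c)$ depending continuously on $c$, with the following property. On every complete arrangement, the couplings~\eqref{eq:J} of $(R_\lambda,D_\lambda,z_\lambda(c))$ converge to~\eqref{eq:sol} as $\lambda\to0$, locally uniformly in $c$.
\end{lemma}

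\begin{proof}
\emph{The surface.} Identify $t$ with $e^{2it}$. Let $\varphi_j$ be the hyperbolic automorphism of the unit disk with attracting fixed point $p_j$, repelling fixed point $q_j$, and multiplier $\lambda$. For small $\lambda$ these maps generate a Schottky group. It has a fundamental domain bounded by small circles around the points $p_j,q_j$, orthogonal to the unit circle. The quotient surface is the double of a surface $\Sigma_+$, which is a disk with one band joining the two ends of each chord.

Since the chords do not cross, $\Sigma_+$ is planar with $2m+1$ boundary components. No chord separates marked points, so these lie on one boundary component, in their original cyclic order. The half-turn conjugates $\varphi_j$ to $\varphi_{-j}^{-1}$, and hence descends to an involution of $\Sigma_+$ that sends $\theta_k$ to $\theta_{k+n}$.

By Koebe's theorem, $\Sigma_+$ is conformally a disk with round holes, with the marked points on the outer circle, and its conformal automorphisms are M\"obius maps. So we may assume that the involution is the half-turn. This defines $D_\lambda$, and the new positions of the marked points define $R_\lambda$.

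\emph{The limit.} Let $\hat\omega_j$ be the holomorphic differentials with periods $2\pi i\delta_{jl}$ along the small circles around the points $p_l$. Let $Q_{jl}$ be the period of $\hat\omega_j$ along the closed curve covered by the axis of $\varphi_l$, oriented towards $p_l$. The matrix $Q$ is real and negative definite. Let $\hat a$ and $\hat E$ be the Abel map and the prime form for this marking. We evaluate them at the marked points using paths in the fundamental domain that avoid the axes.

Schottky's formulas~\cite[Chapter~XII]{Baker}, \cite[Chapter~5]{BBEIM} express $e^{Q_{jl}}$, $e^{\hat a_j}$, and $\hat E$ as products of cross-ratios over the group. As $\lambda\to0$, only the identity element contributes:
\[
Q_{jj}-\log\lambda\to0,\quad Q_{jl}\to\log\chi_{jl},\quad \hat a_j(\dv_f)\to\log\psi_j(\dv_f),\quad |\hat E(s,t)|\to|\sin(t-s)|.
\]
Put $\hat\Theta(u):=\sum_{\nu\in\Z^{2m}}\exp(\frac12\nu^TQ\nu+\nu^Tu)$ and $u_j:=\log c_j-\frac12Q_{jj}$. The $\nu$-th term of $\hat\Theta(u+\hat a(\dv_f))$ contains the factor $\exp(\frac12\sum_jQ_{jj}\nu_j(\nu_j-1))$. So only the terms with all $\nu_j\in\{0,1\}$ survive in the limit, and by dominated convergence
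\[
\hat\Theta(u+\hat a(\dv_f))\to F(\dv_f),
\]
locally uniformly in $c$.

\emph{Change of marking.} The axes form a basis of $H_1(\Sigma_+,\Z)$. We may use them as A-cycles in Section~\ref{sec:theta}: this changes $a$, $z$, and $P$ by a matrix in $GL_{2m}(\Z)$ and leaves the couplings unchanged. Then $\omega=Q^{-1}\hat\omega$ and $\Omega=-2\pi iQ^{-1}$. Write $\langle y,y'\rangle:=-\frac12y^TQ^{-1}y'$. Poisson summation for $\hat\Theta$, and for the odd theta function that defines $\hat E$, gives
\[
\hat\Theta(y)=\mathrm{const}\cdot e^{\langle y,y\rangle}\Theta(Q^{-1}y),\qquad
\hat E(s,t)=\pm e^{\langle \hat a(t)-\hat a(s),\,\hat a(t)-\hat a(s)\rangle}E(s,t).
\]

Set $z_\lambda(c):=Q^{-1}u$. We have $Q_{-j,-l}=Q_{jl}$ and $u_{-j}=u_j$. The half-turn sends the axis of $\varphi_j$ to the reversed axis of $\varphi_{-j}$. Hence $z_\lambda(c)$ is a phase, and $z_f=Q^{-1}(u+\hat a(\dv_f))$ modulo $\Z^{2m}$.

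By (T2) and (T4), formula~\eqref{eq:J} can be written as
\[
\sinh^22J_e=\left|\frac{E(\alpha,\beta)E(\alpha^*,\beta^*)}{E(\beta,\alpha^*)E(\alpha,\beta^*)}\right|\cdot\frac{\Theta(z_b)\Theta(z_{b'})}{\Theta(z_w)\Theta(z_{w'})}.
\]
This expression depends neither on the local coordinates at the four points nor on their lifts along paths in $\Sigma_+$. Replace $E$ and $\Theta(z_f)$ by $\hat E$ and $\hat\Theta(u+\hat a(\dv_f))$. The second fraction is then multiplied by $\exp(2\langle\hat a(\alpha^*)-\hat a(\alpha),\hat a(\beta^*)-\hat a(\beta)\rangle)$, and the first by the inverse of this number. So the value is unchanged, and the limits above give~\eqref{eq:sol}.
\end{proof}

By Lemma~\ref{lem:smooth} and Corollary~\ref{cor:main}, the point of $\X$ defined by~\eqref{eq:sol} is the same for all complete arrangements. We denote it by $X(c)$.

\subsection{Undoing a corner}
Let $\Cc$ be a compact set. Call a continuous map $\Psi:\Cc\to\X$ \emph{$m$-approximable} if it is a uniform limit of maps $Y\mapsto X(c(Y))$, where each of these maps uses a single chord system of size $m$ and continuous weights $c(Y)$.

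\begin{lemma}\label{lem:undo}
Let $\Psi:\Cc\to\X$ and $s:\Cc\to\R_{>0}$ be continuous. If $Y\mapsto\Psi(Y)B_k(s(Y))$ is $m$-approximable, then $\Psi$ is $(m+1)$-approximable.
\end{lemma}

\begin{proof}
Use the coordinates on $\X$ given by a complete arrangement with a corner at $k$. Let $X(c(Y))$ be a close approximation of $\Psi(Y)B_k(s(Y))$. Its corner parameter exceeds $s(Y)$, and subtracting $s(Y)$ from this parameter gives a close approximation of $\Psi(Y)$.

The face $f_k$ meets no crossing other than the corner. As in~\eqref{eq:s}, $\sinh^2$ of the corner parameter is inversely proportional to $F(\dv_{f_k})$. So it suffices to show that one more pair of chords can, up to an arbitrarily small uniform error, multiply $F(\dv_{f_k})$ by a given continuous function $\rho(Y)>1$ while preserving $F(\dv_f)$ for all other faces.

Let $\alpha=\theta_k$ and $\beta=\theta_{k+1}$. Add the chord $(p,q):=(\alpha+\eta,\beta-\eta)$ and its partner $(q^*,p^*)$, both with weight $c_{m+1}$. For small $\eta>0$ we again have a chord system. Write $\psi:=\psi_{m+1}$, $\dv':=[p]-[q]$, and $\dv'':=[q^*]-[p^*]$. By the definition of $F$, its new value at $\dv=\dv_f$ is
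\[
F(\dv)+c_{m+1}\psi(\dv)\bigl(F(\dv+\dv')+F(\dv+\dv'')\bigr)+c_{m+1}^2\psi(\dv)^2\cos^2(p-q)\,F(\dv+\dv'+\dv'').
\]
As $\eta\to0$, all the values of $F$ in this expression have finite positive limits, uniformly in $Y$. Moreover, $\psi(\dv)$ is of order $\eta^{\dv(\alpha)-\dv(\beta)}$.

The number $\dv_f(\alpha)$ changes only across the pseudoline of $k$, and is smaller on the side of $f_k$. The number $\dv_f(\beta)$ changes only across the pseudoline of $k+1$, and is larger on the side of $f_k$. No other face lies on both of these sides. Hence $\psi(\dv_f)/\psi(\dv_{f_k})\to0$ for $f\ne f_k$.

Take $c_{m+1}:=\kappa(Y)/\psi(\dv_{f_k})$. In the limit, $F(\dv_f)$ is unchanged for $f\ne f_k$. The value $F(\dv_{f_k})$ increases by $\kappa F_1+\kappa^2F_2$, where $F_1,F_2$ are positive continuous functions of $Y$. Let $\kappa(Y)$ be the positive root of $\kappa F_1+\kappa^2F_2=(\rho-1)F(\dv_{f_k})$. It is continuous in $Y$, and this proves the lemma.
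\end{proof}

\subsection{Reaching a critical model}

\begin{lemma}\label{lem:reach}
Let $\Cc\subset\X$ be compact. There exist a complete region $R_0$ whose critical model gives a point $X_0\in\X$, indices $k_1,\dots,k_N$, and continuous functions $s_1,\dots,s_N:\Cc\to\R_{>0}$, such that
\[
Y B_{k_1}(s_1(Y))\cdots B_{k_N}(s_N(Y))=X_0\qquad\text{for all }Y\in\Cc.
\]
\end{lemma}

\begin{proof}
\emph{Coordinates.} By Lemma~\ref{lem:arr}(ii) and~\eqref{eq:nested}, each $X\in\X$ is the solution set of a system
\[
(x_1,\dots,x_n)=(\bar x_1,\dots,\bar x_n)\,T.
\]
Here $T$ is a product of the upper left $n\times n$ blocks of matrices $B_k(s)$ with $1\le k<n$. Such a product preserves the form $\sum_r(-1)^rx_r^2$. So if $T$ is close to the identity, it is determined by its entries above the diagonal. For $\eps>0$, let $\hat T$ be the conjugate matrix with entries $\hat T_{jl}:=\eps^{j-l}T_{jl}$.

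Let $U_r(u)$ be the identity matrix with an extra entry $u$ in position $(r,r+1)$. For a reduced word $(r_1,\dots,r_N)$ of the longest permutation, the map $u\mapsto U_{r_1}(u_1)\cdots U_{r_N}(u_N)$ is a diffeomorphism from $\R_{>0}^N$ onto an open subset $U_{>0}$ of the upper unitriangular group, and $U_{>0}$ does not depend on the word~\cite{BFZ}.

\emph{The target.} Define $R_0$ by $\theta_j=\eps j$ for $1\le j\le n$. In its critical model, the factor of $T$ that corresponds to the crossing of the pseudolines $j<l$ has $\sinh s=\tan(\eps(l-j))$. So $T(X_0)$ tends to the identity as $\eps\to0$. Also, $\hat T(X_0)$ is analytic at $\eps=0$, where its value is a product of matrices $U_r(l-j)$ along a reduced word. This value lies in $U_{>0}$.

\emph{The word.} Call $(r,k)$ a \emph{site} if $1\le r<n$ and $k\in\{r+1,r+3,\dots,2n-1-r\}$. There are $N$ sites. We apply to $Y$ the operators $B_k(s_{r,k})$, first those with $r=1$, then those with $r=2$, and so on. Let $x^{(0)}\in Y$, let $x^{(r)}$ be its image after $r$ layers, and let $x:=x^{(n-1)}$. Put
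\[
\xi^r_k:=(-1)^{\lfloor(k-r)/2\rfloor}x_k^{(r-1)}\qquad\text{for }1\le r\le n,\quad r\le k\le 2n+1-r.
\]
Then $\xi^r_r=x_r$ and $\xi^r_{2n+1-r}=\bar x_r$. With $t:=e^{-s_{r,k}}$, the action of $B_k(s_{r,k})$ is equivalent to
\begin{equation}\label{eq:site}
\xi^r_k-\xi^r_{k+1}=t\,(\xi^{r+1}_k+\xi^{r+1}_{k+1}),\qquad
\xi^{r+1}_k-\xi^{r+1}_{k+1}=t\,(\xi^r_k+\xi^r_{k+1}).
\end{equation}
Given $\bar x$, these equations and the condition $x^{(0)}\in Y$ form a square linear system for $\xi$. For $r\ge2$, each difference $\xi^r_k-\xi^r_{k+1}$ is the left side of exactly one equation. For $r=1$, this is so for the differences with $k=2,4,\dots,2n-2$.

Suppose that these last differences vanish, that is, $x^{(0)}_{2j}+x^{(0)}_{2j+1}=0$ for $1\le j<n$. By Theorem~\ref{thm:GP}(iii), the shift of $x^{(0)}$ is then a multiple of the last row of $\widetilde{M^*}$, where $M^*$ is the dual correlation matrix for $Y$. Reading off this row gives
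\begin{equation}\label{eq:first}
\xi^1_1=\xi^1_{2n}=\bar x_1,\qquad \xi^1_{2j}=\xi^1_{2j+1}=m^*_{n,j}\,\bar x_1\quad(1\le j<n).
\end{equation}
Here $m^*_{n,j}>0$, because the dual graph is connected. In particular, when all $t$ vanish the system has a unique solution, and it satisfies $x_r=\bar x_r$ for all $r$. So $T$ is close to the identity when all $t$ are small, uniformly in $Y\in\Cc$.

Now put $t=\eps u_{r,k}/2$ and $\xi^r=\eps^r\hat\xi^r$. In the new variables, the map from $\bar x$ to $(x_1,\dots,x_n)$ is $\hat T$. The coefficient $t$ in the first equation of~\eqref{eq:site} becomes $\eps^2u_{r,k}/2$, and in the second it becomes $u_{r,k}/2$. At $\eps=0$ the equations read
\[
\hat\xi^r_k=\hat\xi^r_{k+1},\qquad \hat\xi^{r+1}_k=\hat\xi^{r+1}_{k+1}+u_{r,k}\,\hat\xi^r_{k+1}.
\]
This system again has a unique solution: $\hat\xi^1$ is given by~\eqref{eq:first}, and each $\hat\xi^{r+1}$ is determined by $\hat\xi^r$. Hence $\hat T$ is analytic in $(\eps,u)$ near $\eps=0$ and depends continuously on $Y$, and
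\[
\hat T|_{\eps=0}=\prod_{(r,k)}U_r(u'_{r,k}),\qquad u'_{1,2j}:=m^*_{n,j}u_{1,2j},\qquad u'_{r,k}:=u_{r,k}\quad(r\ge2).
\]
The product is taken in decreasing order of $k$; factors with equal $k$ commute. Grouping the sites by the value of $k+r$ shows that the indices $r$ form, up to commutations, the reduced word $(1,\dots,n-1)(1,\dots,n-2)\cdots(1)$.

\emph{Matching the two.} Consider the $N$ equations $\hat T_{jl}=\hat T(X_0)_{jl}$, $j<l$, in the unknowns $u'$. At $\eps=0$ they do not involve $Y$, and they have a positive solution with invertible Jacobian. By the implicit function theorem and the compactness of $\Cc$, for all small $\eps>0$ they have a positive solution that is continuous in $Y\in\Cc$ and bounded uniformly in $\eps$. Then every $t$ lies in $(0,1)$, so every $s_{r,k}$ is positive. The matrices $T$ and $T(X_0)$ are close to the identity and agree above the diagonal. Therefore they are equal.
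\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}
Complete $\Arr$ by Lemma~\ref{lem:arr}(i), and give each added crossing the coupling $1$. Removing corners preserves genericity and formula~\eqref{eq:J}. So we may assume that $\Arr$ is complete.

Identify $\X$ with $\R^N$ by the coordinates $\log J_e$ on $\Arr$. Choose $\rho$ so that $\mathcal J$ lies in the ball of radius $\rho$ about the origin. Let $\Cc$ be the closed ball of radius $\rho+1$, and apply Lemma~\ref{lem:reach} to it. The constant map with value $X_0$ is $0$-approximable for the region $R_0$. Applying Lemma~\ref{lem:undo} $N$ times, we find that the inclusion $\Cc\to\X$ is $N$-approximable.

Lemma~\ref{lem:smooth} now gives a complete region $R$, a perforated disk $D$ of genus $2N=n(n-1)$, and phases $z(Y)$ depending continuously on $Y\in\Cc$. The couplings $\Psi(Y)\in\R^N$ of $(R,D,z(Y))$ satisfy $|\Psi(Y)-Y|\le1$. For $Y_0\in\mathcal J$, the map $Y\mapsto Y_0+Y-\Psi(Y)$ sends $\Cc$ to itself. By Brouwer's theorem it has a fixed point $Y$, and then $\Psi(Y)=Y_0$.

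For the second assertion, note that the half-turn fixes at most one hole. So the phases form a manifold of dimension $\lfloor g/2\rfloor$, and the couplings depend smoothly on them. If $g<2N$, the image has measure zero in $\R^N$.\qed

\medskip
Corollary~\ref{cor:all} follows. By Theorem~\ref{thm:GP}(i), $M$ comes from positive couplings on some arrangement, and we apply Theorems~\ref{thm:all} and~\ref{thm:main}.

\section{Regular polygons}

\subsection{Asymptotics}
Let $I_r$ denote the modified Bessel function of the first kind.

\begin{corollary}\label{cor:limit}
Let $q=q_n$ satisfy $4nq/\pi\to\mu\in\R\setminus\{0\}$. For $0<x<1$, the correlations in the regular $2n$-gon satisfy
\[
\lim_{n\to\infty}n\,\langle\sigma_1\sigma_{\lfloor nx\rfloor}\rangle=\frac1{\sin\pi x}+4\sum_{r\ge0}\frac{I_{r+1}(\mu)}{I_r(\mu)-I_{r+1}(\mu)}\sin\bigl((2r+1)\pi x\bigr).
\]
\end{corollary}

For $q=0$ the limit is $1/\sin\pi x$ by~\cite[Corollary~5.1]{Gal}, and we use this below.

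\subsection{Proof of Theorem~\ref{thm:reg}}
Take $\theta_k=k\pi/2n$, and choose $D$ and $z$ as in Example~\ref{ex:low}. Then $L_k=\{k+1,\dots,k+n-1\}$, and $E(0,t)$ is a constant multiple of
\[
e^{it}\prod_{l\ge0}(1-q^{2l}e^{-2it})(1-q^{2l+2}e^{2it}).
\]
Put $u:=t-\theta_k-\pi/4$ and $\zeta:=-e^{-2iu}$. The theta factor in~\eqref{eq:curve} is $\sum_lq^{l^2}(\pm i\zeta)^l$, with the upper sign for even $k$. The set $\{\eta_j\}$ is closed under conjugation, so the double product in~\eqref{eq:d} has real coefficients. Therefore, up to a constant independent of $k$,
\[
\gamma_k(t)=e^{i(n-1)u}\sum_rd_r\zeta^r\quad(k\text{ even}),\qquad \gamma_k(t)=e^{i(n-1)u}\sum_r\bar d_r\zeta^r\quad(k\text{ odd}).
\]

Write $m:=n-1-2r$. The coefficient of $e^{imt}$ in $\gamma(t)$ is a nonzero multiple of the vector $y^{r}$ with
\[
y^r_k=e^{-im\theta_k}d_r\quad(k\text{ even}),\qquad y^r_k=e^{-im\theta_k}\bar d_r\quad(k\text{ odd}).
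\]
By Theorem~\ref{thm:main}, these vectors span $\phi(M)\otimes\C$. If $q=0$, they vanish unless $0\le r<n$. If $q\neq0$, substituting $\zeta\mapsto q^2\zeta$ in~\eqref{eq:d} gives $d_{r+n}=iq^{2r+1}d_r$, so $y^{r+n}$ is a nonzero multiple of $y^r$. In both cases $y^0,\dots,y^{n-1}$ form a basis. In particular, $d_r\ne0$ and $y^rK_n\ne0$ for $0\le r<n$.

Let $\psi_r:=m\pi/4n-\arg d_r$. After rescaling $y^r$, we have
\[
y^r_{2j-1}+y^r_{2j}=e^{-im(j-1)\pi/n},\qquad y^r_{2j-1}-y^r_{2j}=i\tan\psi_r\cdot e^{-im(j-1)\pi/n}.
\]
Thus $y:=\frac2n\sum_{r=0}^{n-1}y^r$ satisfies $yK_n=(1,0,\dots,0)$, so it is the first row of $\Mt$. For $1\le k<n$ it follows that
\[
2(-1)^{k+1}m_{1,k+1}=y_{2k+1}-y_{2k+2}=\frac2n\sum_{r=0}^{n-1}\tan\psi_r\,\sin\frac{mk\pi}n,
\]
where we have taken real parts. Since $\sin(mk\pi/n)=(-1)^{k+1}\sin((2r+1)k\pi/n)$, this is~\eqref{eq:reg} for $j=1$. The other cases follow by rotation.\qed

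\subsection{Proof of Corollary~\ref{cor:limit}}
Let $\rho_r:=\tan\psi_r$, and let $\rho_r^0$ be its value at $q=0$. Substituting $\zeta\mapsto1/\zeta$ in~\eqref{eq:d} gives $d_{n-1-r}=\bar d_r$, so the terms $r$ and $n-1-r$ of~\eqref{eq:reg} are equal. It remains to find the limit of
\begin{equation}\label{eq:diff}
2\sum_{0\le r<(n-1)/2}(\rho_r-\rho_r^0)\sin\frac{(2r+1)k\pi}n\qquad\text{as } k/n\to x.
\end{equation}

Put $\ell:=\sum_j\eta_j=\cot(\pi/2n)$, so that $q\ell\to\mu/2$. With $\zeta=\xi/\ell$, the function~\eqref{eq:d} converges locally uniformly on $\C\setminus\{0\}$ to
\[
\Bigl(1-\frac{i\mu}{2\xi}\Bigr)\exp\Bigl(\xi+\frac{\mu^2}{4\xi}\Bigr).
\]
Hence $\ell^{-r}d_r\to(\mu/2)^{-r}(I_r(\mu)-iI_{r+1}(\mu))$. As $|I_{r+1}(\mu)|<|I_r(\mu)|$, we get $\rho_r-\rho_r^0\to2I_{r+1}(\mu)/(I_r(\mu)-I_{r+1}(\mu))$ for each fixed $r$. We must show that the tails of~\eqref{eq:diff} are uniformly small.

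By the $q$-binomial theorem, $\prod_j(1+\eta_j\zeta)=\sum_{r=0}^{n-1}\beta_r\zeta^r$ with $\beta_r=\prod_{l=1}^r\cot(l\pi/2n)$. Let $H=\sum_sh_s\zeta^s$ be the product of the remaining factors in~\eqref{eq:d}. It is uniformly bounded for $1/n\le|\zeta|\le n$, so $h_s=O(n^{-|s|})$. On the unit circle,
\[
H=1+iq(\zeta-\zeta^{-1})+q^2\ell(\zeta+\zeta^{-1})+O(n^{-2}).
\]
For $1\le r<n/2$ and $s\ge0$, we have $\beta_{r-s}\le\beta_r$ and $\beta_{r+s}\le(2n/\pi(r+1))^s\beta_r$. Therefore $d_r=\sum_sh_s\beta_{r-s}$ satisfies
\[
\frac{d_r}{\beta_r}=1+(q^2\ell-iq)\cot\frac{r\pi}{2n}+(q^2\ell+iq)\tan\frac{r\pi}{2n}+O(r^{-2}).
\]
For $r$ larger than a constant, this gives $\arg d_r=-2q\cot(r\pi/n)+O(r^{-2})$, and so
\[
\rho_r-\rho_r^0=2q\cot\frac{r\pi}n\,\sec^2\Bigl(\frac\pi4-\frac{r\pi}{2n}\Bigr)+O(r^{-2}).
\]
The main term is monotone in $r$ and is $O(1/r)$. The partial sums of $\sin((2r+1)k\pi/n)$ are uniformly bounded, because $0<x<1$. By summation by parts, the terms of~\eqref{eq:diff} with $r\ge r_0$ contribute $O(1/r_0)$, uniformly in $n$.\qed

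\section{Concluding remarks}

\subsection{Relations to total positivity}
By~\cite[Theorem~2.3]{GP}, the union of the sets $\X_\tau$ is the totally nonnegative orthogonal Grassmannian $\operatorname{OG}_{\ge0}(n,2n)$. Theorems~\ref{thm:main} and~\ref{thm:all} thus identify this space with the set of linear spans of the curves~\eqref{eq:curve}, taken over generic regions, perforated disks of genus $n(n-1)$, and phases.

\subsection{Open questions}
Theorem~\ref{thm:all} is an existence statement: the phase comes from a fixed point argument, and we have no closed expression for it in terms of the couplings. Also, the genus $n(n-1)$ is proved optimal only when one pair $(R,D)$ must serve an open set of couplings.

\begin{question}
If $R$ and $D$ may depend on the couplings, what is the least genus that suffices for all planar Ising models with $n$ boundary vertices?
\end{question}

\begin{thebibliography}{BBEIM}

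\bibitem[AG]{AG} S.~Abenda and P.~G. Grinevich, Rational degenerations of M-curves, totally positive Grassmannians and KP2-solitons, \emph{Comm. Math. Phys.} 361 (2018).

\bibitem[Bak]{Baker} H.~F. Baker, \emph{Abel's Theorem and the Allied Theory, Including the Theory of the Theta Functions}, Cambridge University Press, 1897.

\bibitem[Bax]{Bax} R.~J. Baxter, Free-fermion, checkerboard and $Z$-invariant lattice models in statistical mechanics, \emph{Proc. Roy. Soc. London Ser. A} 404 (1986).

\bibitem[BBEIM]{BBEIM} E.~D. Belokolos, A.~I. Bobenko, V.~Z. Enol'skii, A.~R. Its, and V.~B. Matveev, \emph{Algebro-Geometric Approach to Nonlinear Integrable Equations}, Springer, 1994.

\bibitem[BFZ]{BFZ} A.~Berenstein, S.~Fomin, and A.~Zelevinsky, Parametrizations of canonical bases and totally positive matrices, \emph{Adv. Math.} 122 (1996).

\bibitem[BLSWZ]{OM} A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White, and G.~M. Ziegler, \emph{Oriented Matroids}, 2nd ed., Cambridge University Press, 1999.

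\bibitem[BBS]{BBS} A.~I. Bobenko, N.~Bobenko, and Yu.~B. Suris, Dimers and M-curves, arXiv:2402.08798.

\bibitem[BCdT]{BCdT} C.~Boutillier, D.~Cimasoni, and B.~de Tili\`ere, Minimal bipartite dimers and higher genus Harnack curves, \emph{Probab. Math. Phys.} 4 (2023); arXiv:2112.12622.

\bibitem[BdT]{BdT} C.~Boutillier and B.~de Tili\`ere, Fock's dimer model on the Aztec diamond, arXiv:2405.20284.

\bibitem[BdTR]{BdTR} C.~Boutillier, B.~de Tili\`ere, and K.~Raschel, The $Z$-invariant Ising model via dimers, \emph{Probab. Theory Related Fields} 174 (2019).

\bibitem[dTR]{dTR} B.~de Tili\`ere and L.~Rey, Classification of (non)-frustrated 2D Ising models in genus 1 on isoradial graphs, arXiv:2602.13526.

\bibitem[Fay]{Fay} J.~D. Fay, \emph{Theta Functions on Riemann Surfaces}, Lecture Notes in Math. 352, Springer, 1973.

\bibitem[Fo]{Fock} V.~V. Fock, Inverse spectral problem for GK integrable system, arXiv:1503.00289.

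\bibitem[Gal]{Gal} P.~Galashin, A formula for boundary correlations of the critical Ising model, \emph{Probab. Theory Related Fields} 182 (2022), 615--640; arXiv:2010.13345.

\bibitem[GP]{GP} P.~Galashin and P.~Pylyavskyy, Ising model and the positive orthogonal Grassmannian, \emph{Duke Math. J.} 169 (2020); arXiv:1807.03282.

\bibitem[Geo]{Geo} T.~George, Spectral transform for the Ising model, arXiv:2402.07413.

\bibitem[Ich]{Ich} T.~Ichikawa, Dimers for degenerating families of M-curves, arXiv:2601.18093.

\bibitem[Mum]{Mum} D.~Mumford, \emph{Tata Lectures on Theta II}, Birkh\"auser, 1984.

\bibitem[PM]{PM} T.~Pham-Mariotti, Boundary correlations for the $Z$-invariant Ising model, arXiv:2312.08752.

\end{thebibliography}

\end{document}
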